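\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,body={160mm,235mm},centering]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Eg}{\mathbf E_g}
\newcommand{\Ep}{\mathbf E_\pi}
\newcommand{\mW}{\mathcal W}
\newcommand{\mL}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\hh}{\mathsf h}
\newcommand{\KK}{\mathsf K}
\newcommand{\GG}{\mathsf G}
\newcommand{\rr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Mean-field limit with arbitrary $L^p$ kernel]{Mean-field limit for stable driven kinetic particle systems with arbitrary $L^p$ interaction kernel}
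\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the mean-field limit for $N$ Newtonian particles whose velocities are driven by independent symmetric $\alpha$-stable processes, $\alpha\in(1,2]$, for forces in $L^p+L^\infty$ with $1/p<3/2-1/\alpha$. For Brownian noise this allows every $p>1$. No sign, symmetry, gradient structure or derivative bound is imposed on the force. The result holds as long as the limit is regular, on the event that no particle leaves a ball of radius $\exp(N^c)$. That event is typical for repulsive forces without cut-off, and for arbitrary forces cut off at height $\exp(N^c)$. With Brownian noise, all locally integrable Riesz forces of either sign are thus covered. With pure jump noise, we derive the fractional Vlasov--Poisson--Fokker--Planck equation from repulsive point charges, for $\alpha>1$ in dimension two and $\alpha>6/5$ in dimension three.
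\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Framework}
Fix $d\ge1$, $T>0$ and $\sigma\in(0,1]$. For $N\ge 2$, consider particles $Z^i=(X^i,V^i)\in\R^{2d}$ which solve
\begin{equation}\label{PS}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=\frac1{N-1}\sum_{j\ne i}b(X^i_t-X^j_t)\,dt+\sigma\,d\mW^i_t,\qquad 1\le i\le N.
\end{equation}
The $\mW^i$ are independent copies of a non-degenerate symmetric $\alpha$-stable process $\mW$, $\alpha\in(1,2]$, with generator $\mL$. The initial states are i.i.d.\ with density $f_0$ and independent of the noises. For large $N$ the particles are expected to behave as independent solutions of a kinetic McKean--Vlasov SDE, whose density solves
\begin{equation}\label{VFP}
\partial_tf+v\cdot\nabla_xf+(b\star\rho_t)\cdot\nabla_vf=\sigma^\alpha\mL_vf,\qquad \rho_t(x)=\int f_t(x,v)\,dv .
\end{equation}
We ask how singular $b$ can be for this to be true when nothing is known about $b$ except its size.

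\medskip
\noindent\textbf{Regularization by noise for McKean--Vlasov SDEs.}
Chaudru de Raynal, Jabir and Menozzi \cite{CJM} studied first order stable driven McKean--Vlasov SDEs with kernel in $L^r(B^\beta_{p,q})$. They proved well-posedness when $\beta>1-\alpha+d/p+\alpha/r$, which goes beyond the known thresholds for linear SDEs. The gain comes from the convolution with the law, which the noise makes smooth. A kinetic counterpart was developed in \cite{HRZ}.

The particle system does not share this gain. Its empirical measure is atomic, so each particle feels the bare kernel. For this reason, the particle approximation of such kinetic equations in \cite{HJMRZ} uses a moderate interaction, in which the kernel is mollified at a suitable scale depending on $N$. We show that a large part of the gain survives for the true pair interaction. We work with second order systems, because there the interaction preserves volume in phase space, whatever the force.

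\medskip
\noindent\textbf{Mean-field limits with singular forces.}
The Lipschitz case is classical \cite{Sz}. For kernels without structure, Jabin and Wang \cite{JW} treated bounded forces, and Bresch, Duerinckx and Jabin \cite{BDJ} treated square integrable ones by duality. Duerinckx and Jabin \cite{DJ1} then reached some exponents $p<2$, and with them the planar Coulomb force. See also \cite{HZZ} for quantitative results with noise.

More singular forces have been handled through their specific form. With Brownian noise and repulsion, the Coulomb force is treated by Bresch, Jabin and Soler \cite{BJS} for $d=2$ and by Feng and Wang \cite{FW} for $d=3$. Repulsive Riesz forces are treated by Jiang and Wu \cite{JiW}, and sub-Coulomb forces with vanishing noise by Nam and Nguyen \cite{NN}. For uncut power laws $|b|\sim|x|^{-s}$ of either sign, with Brownian noise, Duerinckx and Jabin \cite{DJ2} announce short time convergence of the whole likelihood ratio. Their range is $s<54/25$ for $d=3$. For $d\ge5$ it is $s<(d+1)/2$ under attraction and $s<d/2+5/6$ under repulsion. Without noise, He and Lin \cite{HL1,HL2} recently obtained the three-dimensional Coulomb and Newton forces on a short time interval. We know of no earlier derivation of \eqref{VFP} from three-dimensional point charges with pure jump noise.

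\medskip
\noindent\textbf{Attainable thresholds.}
The following discussion is heuristic. Let $|b|\sim|x|^{-s}$ with $s>1$. A passage at distance $\varepsilon=N^{-1/(s-1)}$ changes a velocity by an amount of order one, and a particle undergoes about $N\varepsilon^{d-1}$ such passages. This number tends to zero exactly when $s<d$, while $s=d$ is the Boltzmann--Grad scaling. Local integrability of $b$ is thus the natural limit of mean-field theory. For $\alpha=2$ we reach every $p>1$, hence every $s<d$. For $s$ close to $d$, the system contains a large number of violent collisions, and a proof has to tolerate them.

For $\alpha<2$ a second constraint appears in our argument. One velocity derivative must be shared between two factors, to which the noise gives regularity $\alpha/2$ and $\alpha/p'$. Their sum must exceed one, as in the paraproduct rule discussed in \cite{CJM}. This gives
\begin{equation}\label{C}\tag{\textbf{C}}
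\frac1p<\frac32-\frac1\alpha .
\end{equation}

\medskip
\noindent\textbf{Organization of the paper.}
The results and the strategy are presented next. Section \ref{S2} contains the estimates which do not involve the dynamics. Section \ref{S3} contains the proofs of Theorem \ref{THM} and Corollary \ref{COR}. Regular solutions of \eqref{VFP} are constructed in the Appendix.

\subsection{Main results}
We use three assumptions, in which $A\ge1$ and $\lambda>0$ are constants.

\smallskip
\noindent\textbf{(UE)} If $\alpha=2$, $\mW$ is a Brownian motion. If $\alpha<2$, its L\'evy measure $\nu$ is such that $\int(1-\cos h\cdot\zeta)\,\nu(dh)$ is bounded above and below by positive multiples of $|\zeta|^\alpha$. As in \cite{CJM}, this includes cylindrical noise.

\smallskip
\noindent\textbf{(A)} $\|b\|_{L^p+L^\infty}\le A$, and $b$ is locally Lipschitz on an open set $\mathcal O$ of full measure.

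\smallskip
The Lipschitz condition only serves to define \eqref{PS}, and no estimate depends on it. It gives a unique maximal solution for which all the differences $X^i-X^j$, $i\ne j$, stay in $\mathcal O$. We write $\mathbf Z_t=(Z^1_t,\dots,Z^N_t)$ and
\[
\Omega_{t,\Lambda}=\Big\{\text{the solution is defined on }[0,t]\text{ and }\sup_{s\le t}\max_i|Z^i_s|<\Lambda\Big\}.
\]

\noindent\textbf{(F)} $(f_t)_{t\le T}$ is a weakly continuous family of probability densities which solves \eqref{VFP} in the weak sense, with a source term $\rr_t$ added to the right-hand side. Moreover $\nabla_vf_t=\xi_tf_t$, and the function $\omega_t(z)=\jb z\big(e^{\lambda|\xi_t(z)|}f_t(z)+|\rr_t(z)|\big)$ satisfies
\[
\|\omega_t\|_{L^\infty}+\|\bar\omega_t\|_{L^1}+\|\bar\omega_t\|_{L^\infty}\le A,\qquad\text{where }\ \bar\omega_t(x)=\int\omega_t(x,v)\,dv .
\]
We set $\eta_t=\int\jb z|\rr_t|\,dz$ and $\eta=\int_0^T\eta_t\,dt$. If $\rr=0$, we call $f$ a \emph{regular solution}. The source term allows the particles and the limit to have slightly different kernels.

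\smallskip
A Borel function $G$ on $(\R^{2d})^N$ is \emph{Hamming--Lipschitz} if changing one particle changes its value by at most $1$. An example is $\sum_i\psi(z_i)$ with $0\le\psi\le1$.

\begin{thm}\label{THM}
Assume \textbf{(UE)}, \textbf{(A)}, \textbf{(F)} and \eqref{C}. There exist $a\in(0,\frac12)$, depending only on $p$ and $\alpha$, and $C_*\ge2$, depending only on $d,p,A,\lambda,T$ and the law of $\mW$, with the following property. Let $\delta\le1$ and $\Lambda\ge e$ satisfy
\begin{equation}\label{PAR}
\delta\ge C_*(N^{-a}+\eta^{1/4}),\qquad \delta^a\log\Lambda\le\sigma .
\end{equation}
Then, for every $t\le T$ and every symmetric Hamming--Lipschitz function $G$,
\begin{equation}\label{CONC}
\PP\Big(\Omega_{t,\Lambda}\cap\Big\{\Big|G(\mathbf Z_t)-\int G\,f_t^{\otimes N}\Big|\ge N\delta\Big\}\Big)\le\exp(-N\delta^2/C_*).
\end{equation}
\end{thm}

For an exact solution and fixed $\sigma$, one can take $\delta=C_*N^{-a}$ and $\Lambda=\exp(N^c)$ with $c<a^2$, for large $N$. So the mean-field limit can only fail if the system ceases to be defined or some particle reaches a stretched exponential size. In two general situations this is unlikely. Let $F^{N,k}_t$ be the law of $(Z^1_t,\dots,Z^k_t)$.

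\begin{cor}[Propagation of chaos]\label{COR}
Assume \textbf{(UE)} and \eqref{C}. Let $\|b\|_{L^p+L^\infty}\le A$, let $f$ be a regular solution of \eqref{VFP} on $[0,T]$, and let $\theta>0$. There is $c=c(p,\alpha,\theta)>0$ such that, if $N^{-c}\le\sigma\le1$, the particle system is globally defined and
\[
\sup_{t\le T}d_{\rm TV}\big(F^{N,k}_t,f_t^{\otimes k}\big)\le C\,k\,N^{-c},\qquad 1\le k\le N,
\]
in each of the following cases. The constant $C$ does not depend on $N$, $k$ or $\sigma$.
\begin{enumerate}
\item[(i)] \emph{Arbitrary forces.} The particles interact through a locally Lipschitz kernel $b^N$ with
\[
\|b^N\|_{L^p+L^\infty}\le A,\qquad\|b^N-b\|_{L^1+L^\infty}\le N^{-\theta},\qquad\|b^N\|_{L^\infty}\le\exp(N^c).
\]
\item[(ii)] \emph{No cut-off.} The particles interact through $b=-\nabla U+b_1$. Here $b_1$ is bounded and Lipschitz, and $U\in C^2(\R^d\setminus\{0\})\cap(L^1+L^\infty)$ is even, non-negative and tends to $+\infty$ at the origin.
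\end{enumerate}
\end{cor}

Regular solutions exist for all the kernels considered here.

\begin{prop}\label{EX}
Let $b\in L^1+L^\infty$. Let $f_0$ be a positive probability density such that $\log f_0$ is Lipschitz and $f_0\le C\jb x^{-d-2}\jb v^{-d-2}$.
\begin{enumerate}
\item[(i)] The law of the McKean--Vlasov SDE associated with \eqref{VFP} is a regular solution on every interval on which $b\star\rho_t$ is uniformly bounded and Lipschitz.
\item[(ii)] There is $T_0>0$ such that a solution $f^\sigma$ of this kind exists on $[0,T_0]$ for all $\sigma\in[0,1]$. Its constants $A,\lambda$ do not depend on $\sigma$, and $\|f^\sigma_t-f^0_t\|_{L^1}\le C\sigma$.
\end{enumerate}
\end{prop}

\begin{rem}[Riesz forces]
The kernel $b=\pm x|x|^{-s-1}$ satisfies \eqref{C} for some $p$ when $0<s<d(3/2-1/\alpha)$. For both signs, case (i) applies to $b^N=\pm x(|x|^2+\varepsilon_N^2)^{-(s+1)/2}$ as soon as $\varepsilon_N$ is polynomially small and at least $\exp(-N^c/s)$. For the repulsive sign and $s\ge1$, case (ii) applies; when $s=1$, take $U=\frac12\log(1+|x|^{-2})$.

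For $\alpha=2$ the range is $s<d$, which includes gravitation in every dimension. The Coulomb exponent $s=d-1$ is reached for $\alpha>2d/(d+2)$. For Brownian noise and repulsive Riesz forces, case (ii) overlaps with \cite{BJS,FW,JiW}, and we do not claim that case as new.
\end{rem}

\begin{rem}[Vanishing noise]
Take $\sigma=N^{-c}$. Corollary \ref{COR} and Proposition \ref{EX} then derive the noiseless Vlasov equation on $[0,T_0]$. With Brownian noise, case (i) does so for every force in $L^p+L^\infty$, $p>1$.
\end{rem}

\begin{rem}[What is not proved]
We do not treat $\sigma=0$, nor the first order equation and the distributional kernels of \cite{CJM}. For attractive forces without any cut-off we do not estimate $\PP(\Omega_{t,\Lambda})$. The exponents $a$ and $c$ are far from optimal, and we do not know whether \eqref{C} is sharp for $\alpha<2$.
\end{rem}

\subsection{Strategy of proof}
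Let $\Psi_s$ be the probability of the event in \eqref{CONC} when the system starts at time $s$ from a given configuration. We freeze $n$ particles and average $\Psi_s^2$ over the others against $f_s$. This defines a function $u_n(s,z_1,\dots,z_n)$. The proof is a Gronwall estimate for
\[
H(s)=\min_{0\le n\le N}\big\{n-\log\|u_n(s)\|_{L^q}\big\},\qquad q\approx\log\Lambda .
\]
Freezing a particle costs one unit in this minimum. At a minimizer there are therefore at most $H$ frozen particles, and freezing $k$ more gains at most a factor $e^k$. The latter fact says that the other particles, weighted by $\Psi^2$, have almost bounded marginal densities. Such a bound is what is needed to integrate a kernel which is barely better than $L^1$.

The frozen particles may collide among themselves in any way, because their mutual forces preserve volume and so disappear from the $L^q$ norm. The remaining term is the force exerted on a frozen particle by the averaged ones. It is small but it loses a derivative, and this is the only place where the noise is needed. For $\alpha<2$ we split that derivative in two, using the dissipation created by squaring $\Psi$.

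Several ingredients come from earlier work. Averages of a backward solution against $f^{\otimes(N-n)}$ are the starting point of \cite{BDJ}. Estimating a hierarchy in $L^q$, with the interaction removed by incompressibility and a derivative absorbed by diffusion, is the idea of \cite{BJS}. The exponential moment of $\nabla_v\log f$ comes from \cite{JW}, and the ordering of particles into a martingale from \cite{LLN}. Choosing an extremal restriction in order to make the rest spread is a device from extremal combinatorics \cite{ALWZ}. Lemma \ref{DISS} is a Hilbert-valued form of the Stroock--Varopoulos inequality.

\subsection{Notations}
We write $z=(x,v)$ and $\jb z=(1+|z|^2)^{1/2}$. The conjugate of an exponent $q$ is $q'$, and $C_b^\infty$ is the space of bounded smooth functions whose derivatives are all bounded. In Sections \ref{S2} and \ref{S31}--\ref{S33}, the constants $C$ and $c$ depend only on the quantities on which $C_*$ may depend.

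We may assume $p\le2$, since $p=2$ satisfies \eqref{C}. Fix $\ell\in(1,p)$ which also satisfies \eqref{C}, and set
\[
\vartheta=\frac2{\ell'}\in(0,1),\qquad r=\frac2{1-\vartheta},\qquad\gamma=\frac{p-\ell}4,\qquad a=\frac\gamma6 .
\]
Condition \eqref{C} for $\ell$ reads $\alpha\vartheta>2-\alpha$. Fix $q_0\ge\max(2d+3,r)$ such that $p/q_0'\ge(p+\ell)/2$, and let $q=\max(q_0,\log\Lambda)$.

Fix a smooth positive probability density $\mathsf w$ on $\R^{2d}$ which is constant on $\{|z|\le2\}$ and proportional to $|z|^{-2d-2}$ on $\{|z|\ge3\}$. Then $w=\Lambda^{-2d}\mathsf w(\cdot/\Lambda)$ satisfies
\begin{equation}\label{W}
w(z)\ge c\Lambda^{-2d}\jb z^{-2d-2},\qquad|\nabla\log w(z)|\le\frac{C_0}{\Lambda+|z|}\,\one_{|z|\ge2\Lambda}.
\end{equation}

For $M\ge1$ let $b_M=b\,\one_{|b|\le M}$ and $b^M=b-b_M$. We put $\tilde b(x,y)=b(x-y)-b\star\rho(x)$, and define $\tilde b_M$ and $\tilde b^M$ in the same way from $b_M$ and $b^M$. Finally, $\mL^\Lambda$ is the generator of $\sigma\mW$ with its jumps larger than $2\Lambda$ removed. For $\alpha=2$ it is just $\sigma^2\mL$.

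\section{Spread densities and associated tools}\label{S2}

In this section time is fixed and omitted. Let $\varpi=e^{\lambda|\xi|}f+|\rr|$, so that $\omega=\jb z\varpi$. By \textbf{(A)} and \textbf{(F)}, for all $x$ and all $\theta\in[1,p]$,
\begin{equation}\label{SCHUR}
\int|b(\pm(x-y))|^\theta\,\bar\omega(y)\,dy\le C,\qquad\int|b^M(\pm(x-y))|^\theta\,\bar\omega(y)\,dy\le CM^{\theta-p}.
\end{equation}
We have $\rho\le\bar\omega$ and $\ell-p/q'\le-2\gamma$. Hence, for $\theta\in[1,\ell]$,
\begin{equation}\label{TAIL}
|b|\star\rho\le C,\qquad|b^M|\star\rho+\big\||b^M(\pm(x-\cdot))|^\theta\big\|_{L^{q'}(\bar\omega)}\le CM^{-2\gamma}.
\end{equation}

\subsection{Spread densities}
Let $1\le m\le N$. Let $g$ be a positive symmetric probability density with respect to $f^{\otimes m}$. We denote by $\Eg$ the expectation under $gf^{\otimes m}$, and by $g_k=\int g\,f^{\otimes(m-k)}$ the marginal densities. We call $g$ \emph{$(\hh,\KK)$-spread} if
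\[
g\le e^{\hh}\qquad\text{and}\qquad\|g_k\|_{L^q(w^{\otimes k})}\le e^{2k}\KK\quad\text{for }1\le k\le m .
\]
In this case, for every $\psi\ge0$,
\begin{equation}\label{HOLD}
\int\psi\,g_k\,\varpi^{\otimes k}\le C^k\,\KK\,\|\psi\|_{L^{q'}(\omega^{\otimes k})}.
\end{equation}
Indeed, H\"older's inequality gives this bound with $\omega$ replaced by $\varpi\,(\varpi/w)^{1/(q-1)}$. By \eqref{W}, $\varpi/w\le C\Lambda^{2d}\jb z^{2d+2}$. Since $q\ge\max(2d+3,\log\Lambda)$, it follows that $(\varpi/w)^{1/(q-1)}\le C\jb z$.

\begin{lemme}[Fluctuation of the force]\label{FORCE}
Let $g$ be $(\hh,\KK)$-spread and let $\Delta(x)=\frac1{N-1}\sum_{j\le m}\tilde b(x,x_j)$. For all $x$ and all $M\ge1$,
\[
\big(\Eg|\Delta(x)|^\ell\big)^{1/\ell}\le C\Big(M\sqrt{\frac{1+\hh}N}+(1+\KK)M^{-\gamma}\Big).
\]
\end{lemme}

\begin{proof}
Split $\Delta=\Delta_M+\Delta^M$ according to $\tilde b=\tilde b_M+\tilde b^M$. Under $f^{\otimes m}$, the terms $\tilde b_M(x,x_j)$ are independent, centered and bounded by $2M$. Hoeffding's inequality gives $\int\exp(cN|\Delta_M|^2/M^2)f^{\otimes m}\le2$. By Jensen's inequality and $g\le e^\hh$, we get $cNM^{-2}\Eg|\Delta_M|^2\le\hh+\log2$. This yields the first term, because $\ell\le2$.

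By \eqref{HOLD} and \eqref{TAIL}, $\Eg|b^M(x-x_1)|^\ell\le C\KK M^{-2\gamma}$ and $|b^M\star\rho|\le CM^{-2\gamma}$. Minkowski's inequality yields the second term.
\end{proof}

\subsection{The pair term}
The next estimate is linear in $\hh$, with a constant which does not depend on $\KK$. This is why the theorem needs no restriction on $T$.

\begin{lemme}\label{PAIR}
If $g$ is $(\hh,\KK)$-spread, then
\[
-\frac1{N-1}\,\Eg\sum_{i\ne j}\tilde b(x_i,x_j)\cdot\xi(z_i)\le C\big(\hh+(1+\KK)N^{1-2a}\big).
\]
\end{lemme}

\begin{proof}
Take $M=N^{1/3}$. Since $|\xi|f\le C\varpi$, \eqref{HOLD} and \eqref{TAIL} show that $\tilde b^M$ contributes at most $CN\KK M^{-2\gamma}$. By symmetry of $g$, the contribution of $\tilde b_M$ equals
\[
-2\sum_{i\le m}\Eg\big[D_i(x_i)\cdot\xi(z_i)\big],\qquad\text{where }\ D_i(x)=\frac1{N-1}\sum_{j<i}\tilde b_M(x,x_j),\quad|D_i|\le2M .
\]

\emph{Step 1: large values of $D_i$.} Let $S_i=M^{-1}\sum_{j<i}|b_M(x_i-x_j)|$. Since $e^y\le1+2y$ on $[0,1]$, we have $e^{S_i}\le\prod_{j<i}(1+2|b(x_i-x_j)|/M)$. Expand this product, and apply \eqref{HOLD} and \eqref{SCHUR} to each term:
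\[
\Eg\big[|\xi(z_i)|e^{S_i}\big]\le\sum_{k=0}^{i-1}\binom{i-1}k\Big(\frac2M\Big)^kC^{k+1}\KK\le C\KK\,e^{C_1(N-1)/M}.
\]
Also, $|D_i(x_i)|\le MS_i/(N-1)+C_2$ by \eqref{TAIL}. Set $L=C_1+C_2+1$. If $|D_i(x_i)|>L$, then $S_i>(C_1+1)(N-1)/M$. Therefore
\[
\Eg\big[|D_i(x_i)|\,|\xi(z_i)|\,\one_{|D_i(x_i)|>L}\big]\le C\KK Me^{-(N-1)/M}\le C\KK/N .
\]

\emph{Step 2: bounded values of $D_i$.} Given $z_1,\dots,z_{i-1}$, the variable $z_i$ has law $h_if$ with $h_i=g_i/g_{i-1}$. Let $\mathsf s_i=\int h_i\log h_i\,f$. The chain rule for entropy gives
\begin{equation}\label{CHAIN}
\sum_{i\le m}\Eg\mathsf s_i=\Eg\log g\le\hh .
\end{equation}
Let $\hat D=D_i\one_{|D_i|\le L}$ and $\kappa=\lambda/(2L)$. Since $\hat D$ does not depend on $v$, we have $\int\hat D\cdot\xi f=\int\hat D\cdot\nabla_vf=0$. The entropy inequality and the bound $e^y\le1+y+y^2e^{|y|}$ then give
\[
-\int\hat D\cdot\xi\,h_if\le\frac{\mathsf s_i}\kappa+\frac1\kappa\log\int e^{-\kappa\hat D\cdot\xi}f\le C\mathsf s_i+C\int\min(|D_i(x)|,L)^2\,\bar\omega(x)\,dx .
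\]

\emph{Step 3: the last integral.} Subtract from each term of $D_i(x)$ its conditional expectation given the preceding particles. Using $h-1=(\sqrt h-1)^2+2(\sqrt h-1)$, we obtain
\[
D_i(x)=\mathsf m_i(x)+\int b_M(x-x')\,(\mathsf a_i+\mathsf c_i)(z')f(z')\,dz',
\]
where
\[
\mathsf a_i=\frac1{N-1}\sum_{j<i}(\sqrt{h_j}-1)^2,\qquad\mathsf c_i=\frac2{N-1}\sum_{j<i}(\sqrt{h_j}-1).
\]
The term $\mathsf m_i(x)$ is a sum of martingale differences, so $\Eg|\mathsf m_i(x)|^2\le CM^2/N$. The Hellinger bound $\int(\sqrt{h_j}-1)^2f\le\mathsf s_j$ and \eqref{CHAIN} give
\[
\Eg\|\mathsf a_i\|_{L^1(f)}+\Eg\|\mathsf c_i\|^2_{L^2(f)}\le C\hh/N .
\]
For the term containing $\mathsf a_i$, use $\min(y,L)^2\le Ly$. For the term containing $\mathsf c_i$, use the Cauchy--Schwarz inequality in the form
\[
\Big|\int b_M(x-x')\,\mathsf c_i f\,dz'\Big|^2\le\big(|b|\star\rho\big)(x)\int|b(x-x')|\,\mathsf c_i^2f\,dz' .
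\]
Integrating against $\bar\omega(x)\,dx$ and using \eqref{SCHUR}, we get
\[
\Eg\int\min(|D_i|,L)^2\,\bar\omega\le C(M^2+\hh)/N .
\]
Summing over $i$, the total is at most $C(\hh+N^{2/3}+\KK+\KK N^{1-2\gamma/3})$. This proves the lemma, since $2a=\gamma/3\le1/3$.
\end{proof}

\subsection{Dissipation and the loss of derivative}
Let $\mu$ be a probability measure. We denote by $\|\cdot\|$ and $(\cdot|\cdot)$ the norm and the scalar product of $L^2(\mu)$. We consider $L^2(\mu)$-valued functions of $(z_1,\dots,z_n)$, and single out one velocity $v=v_i$. The difference $\delta_h\Theta=\Theta(v+h)-\Theta(v)$, the operator $\mL^\Lambda$ and the Fourier transform $\mathcal F$ act on that variable. Integrals without a specified measure are Lebesgue integrals over all the variables. Put
\[
\mE(\Theta)=\int|\zeta|^\alpha\,\|\mathcal F\Theta\|^2 .
\]
Let $\Psi$ be smooth with bounded derivatives, and take values in the functions lying between two positive constants. Define
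\begin{equation}\label{THETA}
u=\|\Psi\|^2,\qquad W=w^{\otimes n},\qquad U=\int u^qW,\qquad\Theta=\Big(\frac{u^{q-1}W}U\Big)^{1/2}\Psi,\qquad\phi=\|\Theta\| .
\end{equation}
Then $\phi^2=u^qW/U$ is a probability density, and $\Theta$ and $\nabla_v\Theta$ are square integrable.

\begin{lemme}\label{DISS}
It holds that $\displaystyle\frac{2q}U\int u^{q-1}(\Psi|\mL^\Lambda\Psi)\,W\le-c\,\sigma^\alpha\mE(\Theta)+C$.
\end{lemme}

\begin{proof}
Let $\theta=\|\Psi\|^{q-1}\Psi$, and mark by a tilde the values at another velocity. Set $y=\|\Psi\|$, $\tilde y=\|\tilde\Psi\|$ and $\varsigma=(\Psi|\tilde\Psi)/(y\tilde y)\in[0,1]$. By Young's inequality,
\[
(\theta|\tilde\theta-\theta)-qy^{2q-2}(\Psi|\tilde\Psi-\Psi)=y^q\big[\varsigma\tilde y^q+(q-1)y^q-\varsigma qy^{q-1}\tilde y\big]\ge0 .
\]
The left-hand side vanishes when the two velocities agree. The maximum principle for $\mL^\Lambda$ thus gives $qu^{q-1}(\Psi|\mL^\Lambda\Psi)\le(\theta|\mL^\Lambda\theta)$.

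Let $\chi=\sqrt W$, so that $\chi\theta=\sqrt U\,\Theta$. If $\alpha<2$, the symmetry of $\nu$ gives
\[
2\int(\theta|\mL^\Lambda\theta)\chi^2=\sigma^\alpha\int_{|h|\le2\Lambda}\nu(dh)\int\Big[-\|\delta_h(\chi\theta)\|^2+\big(\theta(v)\big|\theta(v+h)\big)\,|\delta_h\chi|^2\Big].
\]
By \eqref{W}, for $|h|\le2\Lambda$ we have $|\delta_h\chi|\le C\Lambda^{-1}|h|\min(\chi(v),\chi(v+h))$. Hence the second term contributes at most $CU$. Restoring the jumps $|h|>2\Lambda$ in the first term costs at most $4U\nu(|h|>2\Lambda)\le CU$. The claim then follows from Plancherel's identity and \textbf{(UE)}.

If $\alpha=2$, use instead $\int(\theta|\Delta_v\theta)\chi^2=-\int\|\nabla_v(\chi\theta)\|^2+\int\|\theta\|^2|\nabla_v\chi|^2$ and $|\nabla_v\chi|\le C\chi$.
\end{proof}

The next lemma is where \eqref{C} is used.

\begin{lemme}\label{SPLIT}
Let $\Delta$ be a bounded $\R^d$-valued function of $(z_1,\dots,z_n)$ and of the variable of $\mu$, which does not depend on $v$. With $\mathsf e=\Psi/\|\Psi\|$, set
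\[
B=\int\Delta\,\mathsf e^2\,d\mu,\qquad\GG=\Big(\int|\Delta|^\ell\,\mathsf e^2\,d\mu\Big)^{1/\ell},\qquad\mathsf g=\Big(\int\GG^r\phi^2\Big)^{1/r}.
\]
Then $\big|\int\nabla_v\phi\cdot\phi B\big|\le C\,\mathsf g\,\mE(\Theta)^{1/\alpha}$.
\end{lemme}

\begin{proof}
Write $\mE=\mE(\Theta)$ and $J=\phi B$. Since $|\delta_h\phi|\le\|\delta_h\Theta\|$, we have $\mE(\phi)\le\mE$. If $\alpha=2$, the claim follows from the Cauchy--Schwarz inequality and $|B|\le\GG$.

Let $\alpha<2$. We compare the values at two velocities, labelled so that $\phi\ge\tilde\phi$. We have
\[
J-\tilde J=(\phi-\tilde\phi)B+\tilde\phi(B-\tilde B),\qquad\|\Theta-\tilde\Theta\|^2=(\phi-\tilde\phi)^2+\phi\tilde\phi\,\|\mathsf e-\tilde{\mathsf e}\|^2 .
\]
The second identity gives $\phi-\tilde\phi\le\phi^{1-\vartheta}\|\Theta-\tilde\Theta\|^\vartheta$ and $\tilde\phi\|\mathsf e-\tilde{\mathsf e}\|\le\|\Theta-\tilde\Theta\|$. Moreover $|\mathsf e^2-\tilde{\mathsf e}^2|\le|\mathsf e-\tilde{\mathsf e}|^{2/\ell'}(\mathsf e+\tilde{\mathsf e})^{2/\ell}$. As $\Delta$ is the same at both velocities, H\"older's inequality yields $|B-\tilde B|\le C(\GG+\tilde\GG)\|\mathsf e-\tilde{\mathsf e}\|^\vartheta$. Altogether,
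\[
|J-\tilde J|\le C\big(\GG\phi^{1-\vartheta}+\tilde\GG\tilde\phi^{1-\vartheta}\big)\|\Theta-\tilde\Theta\|^\vartheta .
\]
This bound is symmetric in the two velocities. By H\"older's inequality and $r=2/(1-\vartheta)$,
\[
\int|\delta_hJ|^2\le C\mathsf g^2\Big(\int\|\delta_h\Theta\|^2\Big)^\vartheta\le C\mathsf g^2\min(1,|h|^\alpha\mE)^\vartheta .
\]
Since $\alpha\vartheta>2-\alpha>0$, we can integrate in $h$ and get
\[
\int|\zeta|^{2-\alpha}|\mathcal FJ|^2=C\int\frac{dh}{|h|^{d+2-\alpha}}\int|\delta_hJ|^2\le C\mathsf g^2\mE^{(2-\alpha)/\alpha}.
\]
By Plancherel's identity, $|\int\nabla_v\phi\cdot J|\le\mE^{1/2}\cdot C\mathsf g\,\mE^{(2-\alpha)/(2\alpha)}=C\mathsf g\,\mE^{1/\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{THM}}\label{S3}

In Sections \ref{S31} and \ref{S32} we assume that $b\in C_b^\infty$. The constants will not depend on the norms of $b$ in that space.

\subsection{The backward equation and its hierarchy}\label{S31}
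Fix $t\le T$ and a symmetric function $\varphi\in C_b^\infty((\R^{2d})^N)$ with $0<\inf\varphi\le\varphi\le1$. Choose $\mathsf k\in C^\infty_b(\R^{2d})$, $\mathsf k\ge0$, equal to $0$ on $\{|z|\le\Lambda\}$ and to $5C_0\|b\|_{L^\infty}$ on $\{|z|\ge2\Lambda\}$. Let $\mathcal N_s$ be the event that no $\sigma\mW^i$ has a jump larger than $2\Lambda$ during $(s,t]$. Define
\[
\Psi_s(\mathbf z)=\E\Big[\varphi(\mathbf Z_t)\,\one_{\mathcal N_s}\exp\Big(-\int_s^t\sum_i\mathsf k(Z^i_{s'})\,ds'\Big)\,\Big|\,\mathbf Z_s=\mathbf z\Big],\qquad 0\le s\le t .
\]
On $\Omega_{t,\Lambda}$, the indicator and the exponential are equal to one. Hence
\begin{equation}\label{START}
\E\big[\varphi(\mathbf Z_t)\one_{\Omega_{t,\Lambda}}\big]\le\int\Psi_0\,f_0^{\otimes N}\le\Big(\int\Psi_0^2\,f_0^{\otimes N}\Big)^{1/2}.
\end{equation}

The noise is additive, so the derivatives of the flow of \eqref{PS} are bounded by deterministic constants. Thus $\Psi_s\in C_b^\infty$, uniformly in $s$. It is symmetric, at most $1$, and bounded below by a positive constant. With $\bar\nu=\sigma^\alpha\nu(|h|>2\Lambda)$, and $\bar\nu=0$ if $\alpha=2$, it solves
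\begin{equation}\label{BACK}
-\partial_s\Psi=\sum_i\big(v_i\cdot\nabla_{x_i}+F_i\cdot\nabla_{v_i}+\mL^\Lambda_{v_i}-\bar\nu-\mathsf k(z_i)\big)\Psi,
\end{equation}
where $F_i=b\star\rho_s(x_i)+\frac1{N-1}\sum_{j\ne i}\tilde b(x_i,x_j)$.

For $0\le n\le N$ and $m=N-n$, let
\[
u_n(s,z_1,\dots,z_n)=\int\Psi_s^2(z_1,\dots,z_n,z_1',\dots,z_m')\,f_s^{\otimes m}(dz').
\]
For fixed $(s,z_1,\dots,z_n)$, the function $g=\Psi_s^2/u_n$ of $(z_1',\dots,z_m')$ is a symmetric probability density with respect to $f_s^{\otimes m}$. Its marginals are $g_k=u_{n+k}/u_n$. We use the notation of Section \ref{S2} with $\mu=f_s^{\otimes m}$. For $i\le n$, set
\[
\Delta_i=\frac1{N-1}\sum_{j\le m}\tilde b(x_i,x'_j),\qquad B_i=\Eg\Delta_i,\qquad F_i^n=b\star\rho_s(x_i)+\frac1{N-1}\sum_{j\le n,\,j\ne i}\tilde b(x_i,x_j).
\]

\begin{lemme}\label{HIER}
The function $u_n$ is absolutely continuous in $s$. For $n<N$ and a.e.\ $s$,
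\[
-\partial_su_n\le\sum_{i\le n}\Big[\big(v_i\cdot\nabla_{x_i}+F^n_i\cdot\nabla_{v_i}-2\mathsf k(z_i)\big)u_n+\nabla_{v_i}\cdot(u_nB_i)+2(\Psi|\mL_{v_i}^\Lambda\Psi)\Big]+u_n(I_1+I_2+I_3),
\]
where
\[
I_1=-\frac1{N-1}\Eg\sum_{j\ne k}\tilde b(x'_j,x'_k)\cdot\xi(z_j'),\qquad I_2=-\frac m{N-1}\sum_{i\le n}\Eg\big[\tilde b(x'_1,x_i)\cdot\xi(z'_1)\big],\qquad I_3=m\int|\rr_s|\,g_1 .
\]
\end{lemme}

\begin{proof}
Multiply \eqref{BACK} by $2\Psi$ and integrate against $f_s^{\otimes m}$. For $i\le n$ we drop $-\bar\nu$ and write $F_i=F^n_i+\Delta_i$. Since $\Delta_i$ does not depend on $v_i$, we have $\int\Delta_i\cdot\nabla_{v_i}\Psi^2f^{\otimes m}=\nabla_{v_i}\cdot(u_nB_i)$. This gives the bracket.

For an averaged particle we drop $-\mathsf k$. Positivity of $\Psi$ and convexity give
\[
2\Psi(\mL^\Lambda-\bar\nu)\Psi\le2\sigma^\alpha\Psi\mL\Psi\le\sigma^\alpha\mL(\Psi^2).
\]
The operator $v\cdot\nabla_x+(b\star\rho_s)\cdot\nabla_v+\sigma^\alpha\mL_v$ then cancels with the time derivative of the corresponding factor $f_s$, by the weak form of \eqref{VFP}. Here $\Psi^2$ is an admissible test function because $f_s$ has a bounded first moment. The source term leaves at most $u_nI_3$. The remaining force terms contain $\tilde b$. After integration by parts in the velocity of the averaged particle, they give $u_n(I_1+I_2)$.
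\end{proof}

\subsection{The a priori estimate}\label{S32}
Define
\[
U_n(s)=\int u_n(s)^q\,w^{\otimes n}\in(0,1],\qquad H(s)=\min_{0\le n\le N}\Big\{n-\frac1q\log U_n(s)\Big\}.
\]
Since $f_s$ and $w$ have bounded first moments, each $U_n$ is Lipschitz in $s$, and so is $H$.

\begin{prop}\label{GRON}
Assume $N^{-1/2}\le\delta\le1$ and $\delta^a\log\Lambda\le\sigma$. For a.e.\ $s\le t$ such that $H(s)\le N\delta^2/4$,
\[
H'(s)\le C\big(H(s)+N^{1-2a}+N\eta_s^{1/2}\big).
\]
\end{prop}

\begin{proof}
Fix such a time, at which $H$ and all the $U_n$ are differentiable, and let $n$ achieve the minimum. Then $n\le H\le N/4$, and
\begin{equation}\label{DER}
H'(s)=\frac1{U_n}\int u_n^{q-1}(-\partial_su_n)\,w^{\otimes n}.
\end{equation}
Let $\Theta$ and $\phi$ be as in \eqref{THETA}. Let $\pi$ be the probability measure with density $\phi^2=u_n^qw^{\otimes n}/U_n$, which is trivial if $n=0$.

\emph{Step 1: spreadness.} For each value of the frozen variables, $g$ is $(\hh,\KK)$-spread with
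\[
\hh=\log(1/u_n),\qquad\KK=\sum_{k=1}^me^{-2k}\|g_k\|_{L^q(w^{\otimes k})}.
\]
Minimality of $n$ gives $\Ep\|g_k\|^q_{L^q(w^{\otimes k})}=U_{n+k}/U_n\le e^{qk}$. Since $w$ is a probability density, we also have $\Ep e^{q\hh}=1/U_n\le e^{qH}$. Hence $\pi(\hh>H+y)\le e^{-y}$ for $y\ge0$. Recalling that $r\le q$, we obtain
\begin{equation}\label{MOM}
\|\KK\|_{L^r(\pi)}\le1,\qquad\|\hh\|_{L^r(\pi)}\le H+C .
\end{equation}

\emph{Step 2: the averaged particles.} Lemma \ref{PAIR} bounds $I_1$. By \eqref{HOLD} and \eqref{SCHUR}, $|I_2|\le Cn\KK$. Applying \eqref{HOLD} to $\psi=|\rr_s|/\varpi\le1$ gives $I_3\le CN\KK\eta_s^{1/q'}\le CN\KK\eta_s^{1/2}$. With \eqref{MOM} and $n\le H$, we get
\begin{equation}\label{AVE}
\Ep[I_1+I_2+I_3]\le C\big(H+N^{1-2a}+N\eta_s^{1/2}\big).
\end{equation}

\emph{Step 3: a frozen particle.} Fix $i\le n$. The field $F^n_i$ depends on the positions only. After integration by parts, the first order terms and the killing term of the $i$-th bracket of Lemma \ref{HIER} contribute to \eqref{DER} the amount
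\[
-\frac{2(q-1)}q\int\nabla_{v_i}\phi\cdot\phi B_i\;-\;\Ep\Big[\frac1q\,(v_i,F^n_i+B_i)\cdot\nabla\log w(z_i)+2\mathsf k(z_i)\Big].
\]
We have $|F^n_i+B_i|\le5\|b\|_{L^\infty}$. By \eqref{W} and the choice of $\mathsf k$, the second term, sign included, is at most $C$. The mutual forces of the frozen particles have now disappeared.

We apply Lemma \ref{SPLIT} to the first term, with $\Delta=\Delta_i$. Note that $\mathsf e^2=g$. Lemma \ref{FORCE} with $M=\delta^{-1/2}$, the bounds \eqref{MOM} and $H+1\le2N\delta^2$ give
\[
\mathsf g\le C\big(\delta^{1/2}+\delta^{\gamma/2}\big)\le C\delta^a .
\]
The term $2(\Psi|\mL^\Lambda_{v_i}\Psi)$ is handled by Lemma \ref{DISS}. With $\mE=\mE(\Theta)$, the whole bracket contributes at most
\[
C+C\delta^a\mE^{1/\alpha}-\frac{c\,\sigma^\alpha}q\,\mE\le C+C\Big(\frac{\delta^aq^{1/\alpha}}\sigma\Big)^{\alpha'}\le C .
\]
The first inequality is Young's, and it uses $\alpha>1$. The second follows from $q\le q_0\log\Lambda$ and $\delta^a\log\Lambda\le\sigma$.

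There are $n\le H$ frozen particles, so together they contribute at most $CH$. Adding \eqref{AVE} completes the proof.
\end{proof}

\subsection{From the hierarchy to the particle system}\label{S33}
For a symmetric Borel function $0\le\varphi\le1$, set
\[
\mathcal M(\varphi)=\max_{0\le n\le N}\ e^{-n}\,\Big\|\int\varphi^2\,f_t^{\otimes(N-n)}\Big\|_{L^q(w^{\otimes n})}.
\]
We claim that, if \eqref{PAR} holds with $C_*$ large enough, then for some $c_1>0$
\begin{equation}\label{KEY}
\mathcal M(\varphi)<e^{-N\delta^2/4}\quad\Longrightarrow\quad\E\big[\varphi(\mathbf Z_t)\one_{\Omega_{t,\Lambda}}\big]\le e^{-c_1N\delta^2/2}.
\end{equation}

\emph{Smooth $b$ and $\varphi$.} Let $b$ and $\varphi$ be as in Section \ref{S31}, so that $H(t)=-\log\mathcal M(\varphi)>N\delta^2/4$. Let $C$ be the constant of Proposition \ref{GRON} and $c_1=e^{-CT}/16$. Suppose that $H(0)\le c_1N\delta^2$. As long as $H\le N\delta^2/4$, Gronwall's lemma and \eqref{PAR} give
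\[
H(s)\le e^{CT}\big(c_1N\delta^2+CTN^{1-2a}+CN\sqrt{T\eta}\big)\le N\delta^2/8,
\]
provided $C_*$ is large. By continuity, $H(t)\le N\delta^2/8$, which is a contradiction. Hence $u_0(0)\le e^{-H(0)}\le e^{-c_1N\delta^2}$, and \eqref{START} gives \eqref{KEY}.

\emph{General $b$.} Let $b^\varepsilon$ be the mollification of $b\,\one_{|x|\le1/\varepsilon}$ at scale $\varepsilon$. It belongs to $C_b^\infty$ and $\|b^\varepsilon\|_{L^p+L^\infty}\le A$. The family $f$ satisfies \textbf{(F)} for $b^\varepsilon$, with a larger constant independent of $\varepsilon$, and with source
\[
\rr^\varepsilon=\rr+\big((b^\varepsilon-b)\star\rho\big)\cdot\xi f .
\]
The field $(b^\varepsilon-b)\star\rho$ is bounded and tends to zero pointwise. Hence $\eta^\varepsilon\to\eta$ by dominated convergence. After doubling $C_*$, the smooth case applies to $b^\varepsilon$ for small $\varepsilon$.

On compact subsets of $\mathcal O$, $b^\varepsilon\to b$ uniformly, with uniformly bounded Lipschitz constants. So, on $\Omega_{t,\Lambda}$, the solutions driven by the same noises converge uniformly on $[0,t]$. Fatou's lemma gives \eqref{KEY} for $b$.

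\emph{General $\varphi$.} Take symmetric $\varphi_k\in C_b^\infty$ with $1/k\le\varphi_k\le1$, which converge to $\varphi$ almost everywhere for the finite measure $w^{\otimes N}+\PP(\Omega_{t,\Lambda},\,\mathbf Z_t\in\cdot)$. Both $\mathcal M(\varphi_k)$ and the expectations converge by dominated convergence. This proves \eqref{KEY}.

\smallskip
Finally, let $\varphi$ be the indicator of $\{|G-\int Gf_t^{\otimes N}|\ge N\delta\}$. Freezing $n$ particles changes the mean of $G$ by at most $n$. If $n\le N\delta/2$, the bounded differences inequality \cite{McD} gives $\int\varphi^2f_t^{\otimes(N-n)}\le2e^{-N\delta^2/2}$ for all values of the frozen variables. If $n>N\delta/2$, then $e^{-n}\le e^{-N\delta^2/2}$. Since $N\delta^2\ge C_*^2\ge4$, we conclude that
\[
\mathcal M(\varphi)\le2e^{-N\delta^2/2}<e^{-N\delta^2/4}.
\]
Then \eqref{KEY} gives \eqref{CONC}, once $C_*\ge2/c_1$. \qed

\subsection{Propagation of chaos}
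We now prove Corollary \ref{COR}. Set
\[
a_1=\tfrac12\min(a,\theta/4),\qquad c=aa_1/3,\qquad\delta=N^{-a_1},\qquad\Lambda=\exp(2N^c).
\]
In case (ii), $\eta=0$. In case (i), $f$ satisfies \textbf{(F)} for the kernel $b^N$ with source $((b^N-b)\star\rho)\cdot\xi f$, so $\eta\le CN^{-\theta}$. In both cases \eqref{PAR} holds for large $N$. Bounded values of $N$ are covered by enlarging $C$.

We next show that the system is globally defined and that
\begin{equation}\label{EXIT}
\PP(\Omega_{T,\Lambda}^c)\le CNe^{-N^c}.
\end{equation}
In case (i) the force is bounded. Since $\alpha>1$, we have $\E\sup_{s\le T}|Z^i_s|\le C(1+\|b^N\|_{L^\infty})$. Markov's inequality and a union bound give \eqref{EXIT}.

In case (ii), consider
\[
\mathcal V=\Big(1+\sum_i|z_i|^2+\frac2{N-1}\sum_{i<j}U(x_i-x_j)\Big)^{1/2}.
\]
The terms containing $\nabla U$ cancel in the derivative of $\mathcal V^2$ along the drift. The first and second derivatives of $\mathcal V$ in each $v_i$ are bounded by one. Since $\alpha>1$, this gives $|\mL_{v_i}\mathcal V|\le C$. The generator of \eqref{PS} applied to $\mathcal V$ is therefore at most $\mathcal V+CN$. Hence $e^{-s}(\mathcal V(\mathbf Z_s)+CN)$ is a non-negative local supermartingale.

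Moreover $\E\mathcal V(\mathbf Z_0)\le CN$, because $U\in L^1+L^\infty$ and $\rho_0$ is bounded. Thus $\mathcal V$ reaches the level $R$ before time $T$ with probability at most $CN/R$. As $\mathcal V$ blows up at collisions and at infinity, this gives global existence and \eqref{EXIT}.

Now let $\psi:(\R^{2d})^k\to[0,1]$ be Borel. Let $G$ be $N/k$ times the average of $\psi(z_{i_1},\dots,z_{i_k})$ over all $k$-tuples of distinct indices. A given index occurs in a fraction $k/N$ of the tuples, so $G$ is Hamming--Lipschitz. It is symmetric and $0\le G\le N/k$. By exchangeability and Theorem \ref{THM},
\[
\Big|\int\psi\,dF^{N,k}_t-\int\psi\,f_t^{\otimes k}\Big|\le\frac kN\,\E\Big|G(\mathbf Z_t)-\int Gf_t^{\otimes N}\Big|\le k\delta+e^{-N\delta^2/C_*}+\PP(\Omega^c_{T,\Lambda})\le CkN^{-c}.
\]
Taking the supremum over $\psi$ completes the proof. \qed

\appendix
\section{Proof of Proposition \ref{EX}}
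Let $A_0$ bound both $\|b\|_{L^1+L^\infty}$ and the Lipschitz constant of $\log f_0$. Let $\sigma\in[0,1]$, and let $E(t,x)$ be a field with $|E|\le R$ and $|\nabla_xE|\le R'$. Denote by $S_t$ the flow of $dX=V\,dt$, $dV=E(t,X)\,dt+\sigma\,d\mW$.

For each noise path, $S_t$ preserves Lebesgue measure, and $S_t^{-1}$ has Lipschitz constant at most $e^{(1+R')t}$. The density at time $t$ is $f_t=\E[f_0\circ S_t^{-1}]$. Therefore
\begin{equation}\label{LOGLIP}
|\nabla f_t|\le A_0e^{(1+R')t}f_t .
\end{equation}
Let $\mW^*=\sup_{s\le T}|\mW_s|$, which is integrable. Integrating the equations gives
\[
S_t^{-1}(x,v)=(x-tv+Y_t,\ v-Y'_t)+O(Rt),
\]
where $Y_t$ and $Y'_t$ do not depend on $(x,v)$ and are bounded by $C\mW^*$. Since $\log f_0$ is Lipschitz,
\begin{equation}\label{PATH}
f_0(S_t^{-1}z)\le Ce^{CRt}\jb{x-tv+Y_t}^{-d-2}\jb{v-Y'_t}^{-d-2}.
\end{equation}
Also $\jb z\le C(1+\mW^*)\jb{x-tv+Y_t}\jb{v-Y'_t}$. Taking expectations, we see that $\jb zf_t$ is bounded and that its integral in $v$ belongs to $L^1\cap L^\infty$. Together with \eqref{LOGLIP}, this gives the bounds in \textbf{(F)} with $\lambda=1$, and proves (i).

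For (ii), take $T=1$. Let $\|h\|_*$ be the sum of the $L^1$ and $L^\infty$ norms of $\int|h|\,dv$. Then $\|b\star\int h\,dv\|_{L^\infty}\le A_0\|h\|_*$. By \eqref{PATH}, $\|f_0\circ S_t^{-1}\|_*\le C_1e^{CRt}$ for every noise path. Choose $R=2A_0C_1$ and $R'=2A_0R$. Then choose $T_0$ so that $e^{CRT_0}\le2$ and $e^{(1+R')T_0}\le2$. By \eqref{LOGLIP}, the map $E\mapsto b\star\rho$ preserves the bounds $R$ and $R'$ on $[0,T_0]$.

Consider two pairs $(E,\sigma)$ and $(\tilde E,\tilde\sigma)$ driven by the same noise. Gronwall's lemma gives
\[
|S_t^{-1}-\tilde S_t^{-1}|\le C\big(t\|E-\tilde E\|_{L^\infty}+|\sigma-\tilde\sigma|\,\mW^*\big).
\]
Since $|f_0(z)-f_0(\tilde z)|\le A_0|z-\tilde z|\,(f_0(z)+f_0(\tilde z))$, it follows that
\[
\|f_t-\tilde f_t\|_*\le C\big(t\|E-\tilde E\|_{L^\infty}+|\sigma-\tilde\sigma|\big).
\]
For $\tilde\sigma=\sigma$ and $T_0$ small, the map $E\mapsto b\star\rho$ is thus a contraction in $L^\infty$. Its fixed point defines $f^\sigma$. The same inequality with $\tilde\sigma=0$ gives $\|f^\sigma_t-f^0_t\|_*\le C\sigma$. \qed

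\end{document}
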